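\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\nE}{\mathrm{ne}}
\newcommand{\sE}{\mathrm{se}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\lds}{\mathrm{lds}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\s}{\mathbf{s}}

\begin{document}
\title{Longest Mixed Chains in $01$-Fillings of Moon Polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a joint version of Jonsson's conjecture on moon polyominoes.
Over the $01$-fillings with at most one $1$ in each column, the joint
distribution of the lengths of the longest northeast and southeast
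chains depends only on the multiset of row lengths. Invariance under
permutations of rows was conjectured by Guo and Poznanovi\'c and proved
by Bloom and Saracino. We obtain invariance under permutations of
columns as well. The result extends to arbitrary column sums when each
column is assigned to one of the two kinds of chains, which may then use
several cells of that column. Consequently, for unrestricted
$01$-fillings, exactly six of the sixteen pairs of weak or strict chain
types have an invariant joint distribution. These results follow from a
theorem on mixed chains: on a Ferrers shape, the two directions may be
interchanged along any set of rows and any set of columns without
changing the joint distribution.
\end{abstract}

\section{Introduction}

The sizes of the largest crossing and the largest nesting have a
symmetric joint distribution over matchings and over set partitions.
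This theorem of Chen, Deng, Du, Stanley and Yan \cite{CDDSY} was recast
by Krattenthaler \cite{Kra} in terms of fillings of Ferrers shapes,
where crossings and nestings become northeast and southeast chains.
Write $\nE(M)$ and $\sE(M)$ for the lengths of the longest strict chains
of the two kinds in a filling $M$. Reversing the order of the rows
interchanges $\nE$ and $\sE$, so symmetry is a special case of
invariance under rearrangements of the shape.

For one statistic alone, such invariance is well understood. Jonsson
\cite{Jon} studied maximal fillings of stack polyominoes, and Rubey
\cite{Rub} proved Jonsson's conjecture that the distribution of $\nE$
over the $01$-fillings of a moon polyomino, with a given number of
$1$'s, depends only on the multiset of row lengths. Poznanovi\'c and Yan
\cite{PY} gave a bijective treatment.

The joint distribution is more delicate. Krattenthaler asked whether
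$(\nE,\sE)$ is symmetric over all $01$-fillings of a Ferrers shape, and
de Mier \cite{dM} found a counterexample. Positive results hold when
each column has at most one $1$. Using Hecke insertion \cite{BKSTY},
Chen, Guo and Pang \cite{CGP} proved the symmetry for linked partitions,
and Guo and Poznanovi\'c \cite{GP} proved invariance under permutations
of the rows of a left-aligned stack polyomino. The latter authors
conjectured the same for the rows of any moon polyomino, and Bloom and
Saracino \cite{BS} proved this conjecture.

To our knowledge two questions have remained open. The first is whether
the joint distribution, like that of $\nE$ alone, depends only on the
row lengths. This requires permutations of columns, which cannot be
reduced to permutations of rows because only the columns of the filling
are restricted. The second is which versions of Krattenthaler's question
have a positive answer for unrestricted $01$-fillings, when chains may
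be weak in one or both directions.

This paper answers both questions. We state our main theorem in terms of mixed statistics,
introduced by Chen, Wang, Yan and Zhao \cite{CWYZ} to strengthen a
theorem of Kasraoui \cite{Kas} on chains of length two; see also Wang
and Yan \cite{WY}. The idea in \cite{CWYZ} is to interchange the two directions along a
subset of the rows or columns, and to remove one element of the subset
at a time, working in a subshape where that row or column is extreme. We
define analogous statistics for longest chains. Every moon polyomino can be folded
into a Ferrers shape with a subset of rows and a subset of columns, so
independence of the subsets gives invariance under all rearrangements.

For chains of length two, the rest of the filling is unaffected as long
as row and column sums are preserved. For longest chains one has to
preserve the lengths of the longest increasing and decreasing
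subsequences in every subinterval of a word, the data considered by
Bloom and Saracino. We show that a form of Buch's set-valued insertion
\cite{Buch} preserves these data. This leads to a commutative algebra in
which deleting letters at the left end of a word has the same effect as
deleting them at the right end. The last step uses linear algebra, so
our proof does not give an explicit bijection.

Section 2 states the main results, and Section 3 translates them to
words and graphs. The theorem on mixed chains is proved in Section 4.
In Section 5 we derive the invariance properties and classify the
sixteen pairs of chain types.

\section{Notation and the Main Results}

A \emph{moon polyomino} $\M$ is a finite set of cells whose rows and
columns are connected and whose columns, viewed as sets of row
coordinates, are totally ordered by inclusion. Suppose that $\M$ has $n$
rows and $m$ columns. For $\s=(s_1,\dots,s_m)\in\mathbb N^m$, let
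$\F(\M,\s)$ be the set of $01$-fillings of $\M$ with exactly $s_j$
$1$-cells in column $j$. No condition is imposed on the rows.

Fix $U\subseteq[m]=\{1,\dots,m\}$, and put $\bar U=[m]\setminus U$. Two
$1$-cells in different rows form an \emph{NE pair} if the upper one is
strictly to the right of the lower one, or if both lie in the same
column $j$ and $j\in U$. Otherwise they form an \emph{SE pair}. Two
cells in the same row form no pair. Let $\nE_U(M)$ (resp.\ $\sE_U(M)$)
be the largest size of a set of $1$-cells of $M$ that lies in a
rectangle contained in $\M$ and in which any two cells form an NE
(resp.\ SE) pair. If all $s_j\le1$, these are the usual statistics
$\nE(M)$ and $\sE(M)$.

Now let $\M$ be the Ferrers shape with row lengths
$m=\lambda_1\ge\dots\ge\lambda_n$. Its rows are numbered from top to
bottom, its columns from left to right, and its cells are the $(i,j)$
with $j\le\lambda_i$. Let $\R_i$ be the rectangle
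$[i]\times[\lambda_i]$. Given $S\subseteq[n]$ and $T\subseteq[m]$, we
attach a sign to each pair. Start with $+$ for an NE pair and $-$ for an
SE pair. If the two cells lie in different columns, change the sign once
if the row of the bottom cell is in $S$, and once more if the column of
the right cell is in $T$. When all row and column sums are at most one,
the bottom-mixed and right-mixed statistics of \cite{CWYZ} count the
negative pairs lying in a rectangle, for $T=\emptyset$ and for
$S=\emptyset$ respectively.

A \emph{positive} (resp.\ \emph{negative}) \emph{mixed chain} is a set
of $1$-cells any two of which form a positive (resp.\ negative) pair.
Let $a_i(S,T;M)$ and $b_i(S,T;M)$ be the largest sizes of a positive and
of a negative mixed chain in $\R_i$.

\begin{exa}
Let $\lambda=(4,4,3)$ and $T=U=\emptyset$, and let the $1$-cells be
$(1,3)$, $(1,4)$, $(2,1)$, $(2,2)$, $(3,1)$. For $S=\emptyset$, $\{3\}$
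and $\{2,3\}$, the pair $(a_3,b_3)$ equals $(3,2)$, $(2,2)$ and $(1,3)$
respectively.
\end{exa}

Our first result concerns the generating function
\[
F_{S,T}=\sum_{M\in\F(\M,\s)}\ \prod_{i=1}^n
p_i^{\,a_i(S,T;M)}q_i^{\,b_i(S,T;M)} .
\]

\begin{thm}\label{mixed}
For every Ferrers shape and all $\s$ and $U$, the polynomial $F_{S,T}$
does not depend on $S$ or $T$. It is also unchanged when two columns of
equal length exchange their sums and their membership in $U$.
\end{thm}

A maximal rectangle of a moon polyomino is determined by its height, and
the heights that occur are the distinct column lengths. We use the
heights to match the maximal rectangles of two rearrangements of the
same shape.

\begin{thm}\label{moon}
Let $\M$ and $\M'$ be moon polyominoes that differ by a permutation of
the rows and a permutation of the columns, and let the latter carry
$\s,U$ to $\s',U'$. Then the values of $(\nE_U,\sE_U)$ on all maximal
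rectangles have the same joint distribution over $\F(\M,\s)$ as those of
$(\nE_{U'},\sE_{U'})$ over $\F(\M',\s')$. In particular,
\begin{equation}\label{inv}
\sum_{M\in\F(\M,\s)}p^{\nE_U(M)}q^{\sE_U(M)}
=\sum_{M\in\F(\M',\s')}p^{\nE_{U'}(M)}q^{\sE_{U'}(M)},
\end{equation}
and $(\nE_U,\sE_U)$ is equidistributed with
$(\sE_{\bar U},\nE_{\bar U})$ over $\F(\M,\s)$.
\end{thm}

The Guo--Poznanovi\'c conjecture corresponds to \eqref{inv} with all
$s_j\le1$ and with only the rows permuted. Permuting the columns as well
answers the first question of the introduction.

\begin{cor}\label{jonsson}
The number of $01$-fillings of a moon polyomino with $k$ $1$-cells, at
most one in each column, and with $\nE=a$ and $\sE=b$, depends only on
$k,a,b$ and the multiset of row lengths.
\end{cor}

For the second question we use the notation of \cite{Kra}, in which a
capital letter denotes a weak inequality. Thus in an nE-chain each
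$1$-cell is strictly north and weakly east of the preceding one, and in
an Se-chain it is weakly south and strictly east. Every chain must lie
in a rectangle contained in $\M$, and its length is its number of cells.
Let $\alpha\in\{\mathrm{ne,nE,Ne,NE}\}$ and
$\beta\in\{\mathrm{se,sE,Se,SE}\}$. Consider the joint distribution,
over all $01$-fillings of a moon polyomino, of the number of $1$-cells
and the lengths of the longest $\alpha$-chain and the longest
$\beta$-chain. We call $(\alpha,\beta)$ \emph{invariant} if this
distribution depends only on the multiset of row lengths.

\begin{thm}\label{class}
The invariant pairs are exactly
\[
(\mathrm{nE},\mathrm{se}),\quad(\mathrm{ne},\mathrm{sE}),\quad
(\mathrm{Ne},\mathrm{se}),\quad(\mathrm{ne},\mathrm{Se}),\quad
(\mathrm{Ne},\mathrm{sE}),\quad(\mathrm{nE},\mathrm{Se}).
\]
\end{thm}

The last two pairs belong to the theory of the dual RSK correspondence
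\cite{Kra,Rub}, and the failure of $(\mathrm{ne},\mathrm{se})$ is due to
de Mier \cite{dM}. We include short proofs of these cases. The main new
assertion is the invariance of the first four pairs.

\section{Mixed Chains in Special Shapes}

We begin with words. Let $I_1\subsetneq\dots\subsetneq I_r$ be nonempty
intervals in $[n]$, and let $J_1\supsetneq\dots\supsetneq J_r$ be
nonempty intervals in $[m]$. For $w\in[n]^m$, let $w^{(k)}$ be the
subword formed by the letters in $I_k$ at positions in $J_k$. Write
$\lis$ and $\lds$ for the lengths of the longest strictly increasing and
strictly decreasing subsequences. The rectangles $I_k\times J_k$ are the
maximal rectangles of a moon polyomino, and $w$ induces a filling of it
with at most one $1$ in each column. An empty column of length $c$
arises from $n-c$ letters, a number preserved by rearrangements. By
Theorem \ref{moon}, the joint distribution of
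\[
\bigl(\lis(w^{(k)}),\ \lds(w^{(k)})\bigr)_{1\le k\le r}
\]
over $[n]^m$ depends on the sizes of the intervals and not on their
positions.

Next we turn to simple graphs on $[n]$. An edge $(i,j)$ with $i<j$ is
recorded in the cell $(i,n+1-j)$ of the shape $(n-1,\dots,1)$. The
column sums are the left degrees, that is, the numbers of smaller
neighbors of the vertices. Edges $(i_1,j_1),\dots,(i_k,j_k)$ with
$i_1<\dots<i_k$ form a \emph{crossing} if $i_k<j_1<\dots<j_k$, and a
\emph{nesting} if $i_k<j_k<\dots<j_1$. In a \emph{weak} crossing or
nesting, the $j$'s are allowed to coincide. Theorem \ref{moon} shows
that, over simple graphs with prescribed left degrees, the pair
\[
(\text{largest crossing},\ \text{largest weak nesting})
\]
is equidistributed with
\[
(\text{largest nesting},\ \text{largest weak crossing}).
\]
When all left degrees are at most one, this is the theorem of Chen, Guo
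and Pang \cite{CGP}.

Finally, for chains of length two the sign may be governed by either the
top or the bottom cell \cite{CWYZ}. For longer chains the cell in the
longer row cannot be used. Consider the fillings of the Ferrers shape
$(5,5,5,4,4)$ with one $1$ in each row and column, sorted by the
position of the $1$ in the last column. There are $14+14+9=37$ fillings
with $\sE\le2$. If the sign is changed whenever the top cell lies in row
$1$ or $2$, there are $10+14+14=38$ fillings with no negative chain of
size three in a rectangle.

\section{Proof of the Main Theorem}

In Subsection 4.1 we form an algebra from the chain lengths of words. In
Subsection 4.2 we show that set-valued insertion preserves these
lengths. Subsection 4.3 contains the two lemmas that switch an extreme
row and an extreme column. Theorem \ref{mixed} follows by iterating them
in Subsection 4.4.

\subsection{Profiles of words}

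A sequence $\mathbf X=X_1X_2\cdots X_r$ of disjoint finite sets of
integers represents a word. Its positions are the elements of the
\emph{support} $X_1\cup\dots\cup X_r$, in increasing order, and the
positions in $X_i$ carry the letter $i$. For an interval $J$, let
$\lis_{\mathbf X}(J)$ and $\lds_{\mathbf X}(J)$ be the values of $\lis$
and $\lds$ on the subword with positions in $J$. These numbers form the
\emph{profile} of $\mathbf X$. We write $\mathbf X\equiv\mathbf X'$ if
the supports and the profiles agree.

\begin{lem}\label{cong}
If $\mathbf X\equiv\mathbf X'$ and $\mathbf Y\equiv\mathbf Y'$, and the
supports of $\mathbf X$ and $\mathbf Y$ are disjoint, then
$\mathbf X\mathbf Y\equiv\mathbf X'\mathbf Y'$.
\end{lem}

\begin{proof}
In $\mathbf{XY}$ the letters of $\mathbf Y$ are larger than those of
$\mathbf X$. Hence
\[
\lis_{\mathbf{XY}}([a,b])=\max_{a-1\le c\le b}
\bigl(\lis_{\mathbf X}([a,c])+\lis_{\mathbf Y}([c+1,b])\bigr).
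\]
The same formula holds for $\lds$, with $\mathbf X$ and $\mathbf Y$
exchanged on the right.
\end{proof}

An ordinary word $w$ of length $N$ has support $[N]$, and we denote its
class under $\equiv$ by $[w]$. Let $\PP$ be the set of formal, possibly
infinite, linear combinations of such classes with coefficients in
$\mathbb Z[p_1,q_1,\dots,p_n,q_n]$. For words $u,v$ of lengths $a,b$ and
a $b$-subset $I$ of $[a+b]$, let $u*_Iv$ be the word with $v$ in the
positions $I$ and $u$ in the other positions, the letters of $v$ being
raised above those of $u$. By Lemma \ref{cong}, the rule
\[
[u][v]=\sum_I\,[u*_Iv]
\]
defines a product on $\PP$. It is associative, and its unit $1$ is the
class of the empty word. This is the convolution product used for
permutations by Poirier and Reutenauer \cite{PR}; see Patrias and
Pylyavskyy \cite{PP} for a $K$-theoretic version of their construction.

For sets $X,Y$, write $X<Y$ if every element of $X$ is less than every
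element of $Y$. This holds vacuously if either set is empty. A
\emph{tableau} of shape $\mu$ will mean a filling of the boxes of $\mu$
with disjoint nonempty finite sets of integers that increase along the
rows and down the columns. We identify a tableau $Q$ with the sequence
of its boxes, read row by row from bottom to top, and from left to right
in each row. Define
\[
G_\mu=\sum_Q\,[Q]\in\PP,
\]
where $Q$ ranges over the tableaux of shape $\mu$ whose support is $[N]$
for some $N$. Every term has length at least $|\mu|$. Thus
$G_\emptyset=G_{(0)}=1$, and $G_{(r)}$ is the sum of the classes of the
words $1^{c_1}\cdots r^{c_r}$ with all $c_i\ge1$.

Let $x<y$ be entries in different boxes of $Q$. The box of $y$ is not
weakly northwest of the box of $x$. So it lies in a column further right
if it is read later, and in a lower row if it is read earlier. The first
row and the first column attain the resulting bounds, and therefore
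\begin{equation}\label{shape}
\lis(Q)=\mu_1,\qquad \lds(Q)=\ell(\mu),
\end{equation}
where $\ell(\mu)$ is the number of rows of $\mu$.

\subsection{Set-valued insertion}

The following algorithm is a row version, for distinct entries, of the
bumping algorithm of Buch \cite[Section 4]{Buch}. Its bijectivity and
Lemma \ref{bump} have counterparts there. What we need in addition is
that it preserves profiles.

Let $\mathbf A=A_1\cdots A_k$ be a row of a tableau, where $k\ge0$, and
let $X$ be a finite set disjoint from its support. We use the
conventions $\min A_0=\max A_0=-\infty$, $A_{k+1}=\emptyset$ and
$\min\emptyset=\infty$. An element $y\in A_j$ is \emph{bumped} if there
is an $x\in X$, called a \emph{witness}, with $\max A_{j-1}<x<y$. Let
$X'$ be the set of bumped elements, and put
\[
A_j'=(A_j\setminus X')\cup\{x\in X:\min A_{j-1}<x<\min A_j\},
\qquad1\le j\le k+1 .
\]
The new row is $\mathbf A'=A_1'\cdots A_{k+1}'$, where the last set is
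omitted if it is empty. If that set is nonempty, we say that the row
\emph{grows}. We shall use four facts, in which $1\le j\le k$.

\begin{enumerate}
\item[(a)] For $x\in X$, the least element of $\mathbf A$ greater than
$x$, if there is one, is bumped. Indeed, $x$ is a witness.
\item[(b)] $A_j'$ contains an element $z_j$ with
$\max A_{j-1}<z_j\le\min A_j$. Take $\min A_j$ if it is not bumped, and
one of its witnesses otherwise.
\item[(c)] We have $\max A_j'\le\max A_j$, and every bumped element of
$A_j\cup\dots\cup A_k$ exceeds $\max A_j'$. This holds because the
bumped elements of $A_j$ form a final segment of $A_j$.
\item[(d)] We have $\min A_j<\min A_{j+1}'$ and $A_j'<A_{j+1}'$. The
first inequality is clear. For the second, an element of
$X\cap A_{j+1}'$ that is less than some $y\in A_j$ is a witness for $y$.
\end{enumerate}

In particular, $\mathbf A'$ is again a row.

\begin{lem}\label{row}
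We have $\mathbf AX\equiv X'\mathbf A'$. Moreover, $\mathbf A$ and $X$
are determined by $k$, $X'$ and $\mathbf A'$.
\end{lem}

\begin{proof}
Let $w$ and $w'$ be the words $\mathbf AX$ and $X'\mathbf A'$. Each
becomes weakly increasing when all copies of one letter are erased. So
on any interval $\lds$ is at most $2$, with equality exactly when the
interval contains a descent. Let $z<y$ be consecutive positions. They
form a descent of $w$ if and only if $z\in X$ and $y\notin X$, and a
descent of $w'$ if and only if $z\notin X'$ and $y\in X'$. The first
condition implies the second by (a). Conversely, suppose that $y\in A_j$
is bumped and $z\notin X$. A witness for $y$ is then less than $z$, so
$z\in A_j$ and $z$ is bumped too. Thus $w$ and $w'$ have the same
descents, and the same value of $\lds$ on every interval.

For $\lis$, it suffices to turn an increasing subsequence of either word
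into one of the other word that has the same length and lies between the
same two end positions. We may assume that the length is at least two.

An increasing subsequence of $w$ consists of positions $y_1<\dots<y_t$
in boxes $A_{j_1},\dots,A_{j_t}$ with $j_1<\dots<j_t$, possibly followed
by some $x\in X$. Replace $y_2,\dots,y_t$ by the elements
$z_{j_2},\dots,z_{j_t}$ of (b). Since $y_1\in X'\cup A_{j_1}'$, and
$x\in A_h'$ for some $h>j_t$, the result is increasing in $w'$.

An increasing subsequence of $w'$ consists of positions $u_1<\dots<u_t$
in boxes $A_{j_1}',\dots,A_{j_t}'$ with $j_1<\dots<j_t$, possibly
preceded by some $y\in X'$. For each $i<t$ with $u_i\in X$, replace
$u_i$ by $\min A_{j_i}$, which lies between $u_i$ and $u_{i+1}$ by (d).
Now the $i$-th position lies in $A_{j_i}$ for $i<t$, and
$u_t\in A_{j_t}\cup X$. By (c), $y$ lies in a box $A_h$ with $h<j_1$.
So the result is increasing in $w$. This proves the first assertion.

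For the second, note that $A_{k+1}'\subseteq X$. We claim that for
$j\le k$, an element $z\in A_j'$ belongs to $X$ if and only if
$z<y<\min A_{j+1}'$ for some $y\in X'$. If $z\in X$, such a $y$ exists
by (a) and (d). Suppose that $z\in A_j\setminus X'$ and that such a $y$
exists. Then $y\in A_j$, by (b) if $j<k$ and trivially if $j=k$. A
witness for $y$ must exceed $z$, so it belongs to $A_{j+1}'$. This
contradicts $y<\min A_{j+1}'$ and proves the claim. Hence $X$ is
determined. Finally, by (b) and (c), an element $y\in X'$ came from
$A_j$, where $j$ is the largest index at most $k$ with $\max A_j'<y$.
\end{proof}

To insert $X$ into a tableau $Q$, insert it into the first row, insert
the bumped set into the second row, and so on, ending with the empty row
below $Q$. Denote the result by $Q\leftarrow X$. A \emph{rook strip} is
a skew shape, possibly empty, with at most one box in each row and each
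column.

\begin{prop}\label{insert}
Fix a partition $\mu$ and a finite set $Z$. Insertion is a bijection
from the pairs $(Q,X)$, where $Q$ has shape $\mu$ and $Z$ is the
disjoint union of $X$ and the support of $Q$, to the tableaux with
support $Z$ and shape $\nu$ such that $\nu/\mu$ is a rook strip. The
strip is empty if and only if $X$ is empty, and
$QX\equiv(Q\leftarrow X)$.
\end{prop}

\begin{proof}
Let $\mathbf A$ be a row with $k$ boxes, let $\mathbf B$ be the row
below it, and let $y\in B_j'$. If $y\in B_j$, then $j\le k$ and
$y>\max A_j\ge\max A_j'$. Otherwise $y$ was bumped from $\mathbf A$, and
$y>\min B_{j-1}\ge\max A_{j-1}$. Then $j\le k$ and
$y\in A_j\cup\dots\cup A_k$, so $y>\max A_j'$ by (c). Hence the columns
increase, and $\mathbf B'$ has at most $k$ boxes. Since each row gains
at most one box, the new boxes form a rook strip. By (a), inserting a
nonempty set into a row either makes it grow or bumps something. So the
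strip is nonempty if $X$ is, and the converse is clear.

The equivalence follows from Lemmas \ref{cong} and \ref{row}, applied
one row at a time. Lemma \ref{row} also lets us undo the insertion from
the bottom row upward, so the map is injective.

It remains to compare cardinalities. Let $\mathcal G_\mu(x)$ be the
generating function of semistandard set-valued tableaux of shape $\mu$,
which up to signs is a stable Grothendieck polynomial \cite{Buch}.
Lenart's Pieri rule \cite{Len} gives
$(1+\mathcal G_{(1)})\mathcal G_\mu=\sum_\nu\mathcal G_\nu$, summed over
all $\nu$ such that $\nu/\mu$ is a rook strip. The coefficients of
$x_1\cdots x_{|Z|}$ on the two sides count the two sets in the
statement.
\end{proof}

\begin{lem}\label{bump}
Insert $X$ and then $Y$ into a tableau, and let $\theta$ and $\eta$ be
the rook strips so created. Then $X<Y$ if and only if no box of $\eta$
lies in a lower row than a box of $\theta$.
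\end{lem}

\begin{proof}
Let $\mathbf A$ be the first row, and let $X'$ and $Y'$ be the sets
bumped from it in the two insertions. The strip $\eta$ has a box below
the first row exactly when $Y'\neq\emptyset$. By induction on the number
of rows of the final tableau, it suffices to show that $X<Y$ is
equivalent to the following condition:
\begin{equation}\label{cond}
X'<Y',\quad\text{and $Y'=\emptyset$ if $\mathbf A$ grows when $X$ is
inserted.}
\end{equation}
Both conditions hold if $X$ or $Y$ is empty. Otherwise put $x=\max X$.

Suppose that $X<Y$. If $Y'$ is empty there is nothing to prove, so let
$y\in Y'$. Then $y>x$, so $y$ is an element of some $A_j$ that was not
bumped by $X$. Hence $x<\max A_{j-1}$. It follows that $\mathbf A$ does
not grow and that $X'\subseteq A_1\cup\dots\cup A_{j-1}$. Thus
$X'<\{y\}$, and \eqref{cond} holds.

Suppose instead that $z<x$ for some $z\in Y$. Since $x$ lies in
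$\mathbf A'$, fact (a) gives an element $y\in Y'$ with $y\le x$. If
$\mathbf A$ grows, then \eqref{cond} fails. If not, then $x<\min A_k$,
and (a) gives an element of $X'$ greater than $x$. Again \eqref{cond}
fails.
\end{proof}

\subsection{Switching an extreme row or column}

Let $\Gamma\subseteq\PP$ be the set of all, possibly infinite, linear
combinations of the $G_\mu$. Put
$H_\mu=G_{(\mu_1)}G_{(\mu_2)}\cdots$. All infinite sums below make
sense, because only finitely many of their terms involve words of any
given length.

\begin{lem}\label{rowswitch}
The set $\Gamma$ is a commutative subalgebra of $\PP$, and its elements
are exactly the possibly infinite linear combinations of the $H_\mu$.
\end{lem}

\begin{proof}
The product $G_\mu G_{(r)}$ is the sum of $[QX_1\cdots X_r]$ over the
tableaux $Q$ of shape $\mu$ and the nonempty sets $X_1<\dots<X_r$ that
together partition some $[N]$. Insert $X_1,\dots,X_r$ in turn. By
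Proposition \ref{insert} and Lemma \ref{bump},
\begin{equation}\label{pieri}
G_\mu G_{(r)}=\sum_\nu c^\nu_{\mu,r}\,G_\nu .
\end{equation}
Here $c^\nu_{\mu,r}$ counts the ways to build $\nu$ from $\mu$ by adding
$r$ nonempty rook strips so that no box of a strip is in a lower row
than a box of the preceding strip. The sum is finite, and
$|\nu|\ge|\mu|+r$ in every nonzero term. When $|\nu|=|\mu|+r$, the
coefficient is $1$ if $\nu/\mu$ is a horizontal strip and $0$ otherwise.
Consequently
\[
H_\mu=\sum_{|\nu|=|\mu|}K_{\nu\mu}G_\nu
+\bigl(\text{a combination of $G_\nu$ with }|\nu|>|\mu|\bigr),
\]
where $K_{\nu\mu}$ are the Kostka numbers. The Kostka matrix is
invertible over $\mathbb Z$. Solving one size at a time, we can write
each $G_\nu$ as a possibly infinite combination of the $H_\mu$ with
$|\mu|\ge|\nu|$. This proves the second assertion, and then
\eqref{pieri} shows that $\Gamma$ is closed under products.

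For commutativity, define a linear map $\varphi$ from $\PP$ to power
series in commuting variables by
\[
\varphi[w_1\cdots w_N]=\sum x_{c_1}\cdots x_{c_N},
\]
summed over $1\le c_1\le\dots\le c_N$ with $c_i<c_{i+1}$ whenever
$w_i>w_{i+1}$. It is well defined, since the profile determines the
descents. The terms of $\varphi[w]$ correspond to the multisets of pairs
$(c,\text{letter})$ whose letters spell $w$ when the pairs are sorted
lexicographically. Splitting such a multiset according to the small and
the large letters shows that
$\sum_I\varphi[u*_Iv]=\varphi[u]\,\varphi[v]$. So $\varphi$ is a
homomorphism. The part of $\varphi(G_\mu)$ of lowest degree comes from
the standard Young tableaux of shape $\mu$, with their usual descent
sets. It is therefore the Schur function $s_\mu$
\cite[Theorem 7.19.7]{Sta}. As Schur functions are linearly independent,
$\varphi$ is injective on $\Gamma$. Hence $\Gamma$ is commutative.
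\end{proof}

For $s\ge0$ we define linear operators on $\PP$. If $w$ has at least $s$
letters and its first $s$ letters are strictly increasing, let
$L_s^+[w]$ be the class of the word obtained by deleting them. Otherwise
let $L_s^+[w]=0$. Define $L_s^-$ in the same way with strictly
decreasing letters, and define $R_s^+$ and $R_s^-$ using the last $s$
letters. In each case both the condition and the result depend only on
the profile.

\begin{lem}\label{colswitch}
For each sign $\varepsilon$ and each $s\ge0$, the operators
$L_s^\varepsilon$ and $R_s^\varepsilon$ preserve $\Gamma$ and agree on
$\Gamma$. Their common restrictions $D_s^\varepsilon$ commute with one
another.
\end{lem}

\begin{proof}
The first $s$ letters of $u*_Iv$ are strictly increasing if and only if
they consist of the first $a$ letters of $u$ followed by the first $b$
letters of $v$, where $a+b=s$ and both parts are strictly increasing.
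The remaining letters may be interleaved arbitrarily. For decreasing
letters the part from $v$ comes first. The same description applies to
the last $s$ letters. Hence for $f,g\in\PP$,
\begin{equation}\label{leib}
L_s^\varepsilon(fg)=\sum_{a+b=s}(L_a^\varepsilon f)(L_b^\varepsilon g),
\qquad
R_s^\varepsilon(fg)=\sum_{a+b=s}(R_a^\varepsilon f)(R_b^\varepsilon g).
\end{equation}

We now apply the operators to $G_{(r)}$. For $s=0$ they are the
identity. For $1\le s\le r$, the word $1^{c_1}\cdots r^{c_r}$ begins
with $s$ strictly increasing letters exactly when
$c_1=\dots=c_{s-1}=1$. Distinguishing $c_s=1$ from $c_s>1$, and arguing
likewise at the other end, we get
\[
L_s^+G_{(r)}=G_{(r-s)}+G_{(r-s+1)}=R_s^+G_{(r)} .
\]
For $s>r$, both operators annihilate $G_{(r)}$. Furthermore
$L_1^-=L_1^+$ and $R_1^-=R_1^+$, while $L_s^-$ and $R_s^-$ annihilate
$G_{(r)}$ for $s\ge2$.

By \eqref{leib}, we have $L_s^\varepsilon H_\mu=R_s^\varepsilon H_\mu$,
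and by \eqref{pieri} this element is a combination of $G_\nu$ with
$|\nu|\ge|\mu|-s$. The first assertion now follows from Lemma
\ref{rowswitch}. The second holds because $L_s^\varepsilon$ commutes
with $R_{s'}^{\varepsilon'}$ on all of $\PP$.
\end{proof}

\subsection{Proof of Theorem \ref{mixed}}

Order the row indices as an alphabet by declaring $i$ to be larger than
all of $1,\dots,i-1$ if $i\in S$, and smaller than all of them
otherwise. Order the columns by placing $j$ before all of $1,\dots,j-1$
if $j\in T$, and after all of them otherwise. Given a filling and a
rectangle $[i]\times[j]$ inside the shape, we form a word by going
through the columns of the rectangle in this order and listing the row
indices of their $1$-cells. The letters from one column are listed in
increasing order if the column is in $U$, and in decreasing order
otherwise.

Compared with the case $S=T=\emptyset$, the order of two rows is
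reversed exactly when the bottom one is in $S$, and the order of two
columns is reversed exactly when the right one is in $T$. So the
positive and negative mixed chains in the rectangle are the strictly
increasing and strictly decreasing subsequences of its word.

Put $\lambda_{n+1}=0$. Starting with the empty word, perform the
following steps for $i=1,\dots,n$.
\begin{enumerate}
\item Insert any number of copies of the letter $i$, in any positions.
\item Record the weight $p_i^{\lis(w)}q_i^{\lds(w)}$ of the current word
$w$.
\item For $j=\lambda_i,\lambda_i-1,\dots,\lambda_{i+1}+1$, delete the
first $s_j$ letters if $j\in T$, and the last $s_j$ letters otherwise.
These letters are required to be strictly increasing if $j\in U$, and
strictly decreasing otherwise.
\end{enumerate}

A run of this procedure that ends with the empty word determines a
filling in $\F(\M,\s)$: the cell $(i,j)$ contains a $1$ when $i$ is
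among the letters deleted for column $j$. Each filling comes from
exactly one run, as we see by going backward. A deletion is undone by
attaching the monotone word of the corresponding column, and Step 1 is
undone by erasing all copies of $i$. This also shows that the word in
Step 2 is the word of $\R_i$. Hence $F_{S,T}$ is the total weight of the
runs that end with the empty word.

Each step acts linearly on $\PP$. Step 1 is multiplication by
$1+G_{(1)}$, on the right if $i\in S$ and on the left otherwise. Step 2
sends $[w]$ to $p_i^{\lis(w)}q_i^{\lds(w)}[w]$. By \eqref{shape}, it
multiplies $G_\mu$ by $p_i^{\mu_1}q_i^{\ell(\mu)}$. The deletion for
column $j$ is $L_{s_j}^\varepsilon$ if $j\in T$ and
$R_{s_j}^\varepsilon$ otherwise, where $\varepsilon=+$ exactly when
$j\in U$. Thus $F_{S,T}$ is the coefficient of the empty word in the
image of $1$ under the composite of these operators.

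Since $1\in\Gamma$ and every operator preserves $\Gamma$, each operator
is applied to an element of $\Gamma$. By Lemma \ref{rowswitch}, removing
one element from $S$ does not change the result. By Lemma
\ref{colswitch}, neither does removing one element from $T$. Iterating,
we obtain $F_{S,T}=F_{\emptyset,\emptyset}$. Columns of equal length are
deleted consecutively, and their operators commute on $\Gamma$ by Lemma
\ref{colswitch}. This proves the second assertion. \qed

\section{Invariance Properties}

We first fold a moon polyomino into a Ferrers shape.

\begin{proof}[Proof of Theorem \ref{moon} and Corollary \ref{jonsson}]
In a moon polyomino $\M$, the rows of length at least a given number are
consecutive. We can therefore number the rows $1,\dots,n$ so that their
lengths satisfy $\lambda_1\ge\dots\ge\lambda_n$ and each row after the
first lies immediately above or immediately below the block of earlier
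rows. Number the columns in the same manner. Let $S$ be the set of rows
that lie above the earlier rows, and let $T$ be the set of columns that
lie to the left of the earlier columns.

Since the columns are nested, row $i$ meets exactly the columns
$1,\dots,\lambda_i$. So this numbering identifies $\M$ with the Ferrers
shape $\lambda$. Each $\R_i$ corresponds to a rectangle in $\M$.
Conversely, a rectangle in $\M$ whose largest row number is $i$ lies in
$\R_i$. The maximal rectangles of $\M$ are thus the $\R_i$ with
$\lambda_i>\lambda_{i+1}$.

The identification reverses the order of two rows exactly when the one
with the larger number is in $S$, and similarly for columns and $T$.
Hence the NE and SE pairs of $\M$ become the positive and negative
pairs, and the value of $(\nE_U,\sE_U)$ on $\R_i$ becomes $(a_i,b_i)$.

Applying the same construction to $\M'$ gives the same shape $\lambda$,
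with other sets $S$ and $T$. The column sums and the membership in $U$
differ only by a permutation of columns of equal length. The first
assertion of Theorem \ref{moon} now follows from Theorem \ref{mixed}.
Taking maxima over the maximal rectangles gives \eqref{inv}. Reversing
the order of the rows turns $(\nE_U,\sE_U)$ into
$(\sE_{\bar U},\nE_{\bar U})$, which gives the last assertion.

Two moon polyominoes with the same row lengths are rearrangements of the
same Ferrers shape. So Corollary \ref{jonsson} follows by summing
\eqref{inv} over the $\s\in\{0,1\}^m$ with sum $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Sum \eqref{inv} over all $\s$ with a given total. For $U=[m]$ this shows
that $(\mathrm{nE},\mathrm{se})$ is invariant, and for $U=\emptyset$ it
shows that $(\mathrm{ne},\mathrm{sE})$ is invariant. Reflection in the
southwest-to-northeast diagonal gives $(\mathrm{Ne},\mathrm{se})$ and
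$(\mathrm{ne},\mathrm{Se})$.

For $(\mathrm{Ne},\mathrm{sE})$, take $U=\emptyset$ and fix row sums
$r_i$ with $\sum r_i=\sum s_j$. In Step 1 of Subsection 4.4, multiply by
$G_{(r_i)}$ instead of $1+G_{(1)}$. A run can end with the empty word
only if it uses the shortest term $12\cdots r_i$ of every factor. So the
$1$-cells of a row receive distinct letters that increase from left to
right. No two of them are deleted together, since the deleted letters
decrease. After folding, the runs are therefore the $01$-fillings with
the given row and column sums, and $\lis$ and $\lds$ measure Ne-chains
and sE-chains. Since $G_{(r_i)}\in\Gamma$, the preceding proofs apply
unchanged. Summing over the row and column sums proves invariance, and
reflection gives $(\mathrm{nE},\mathrm{Se})$.

The other ten pairs fall into three cases. In each case we compare a
shape with its mirror image.

\medskip\noindent\textbf{Case 1:} $\alpha=\mathrm{NE}$ or
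$\beta=\mathrm{SE}$. By reflection we may assume that
$\alpha=\mathrm{NE}$. Remove a corner from the $3\times3$ square, and
consider the fillings with exactly one empty cell. Such a filling has no
NE-chain of length $4$ if and only if the empty cell is a bottom-left or
top-right corner of each of the two maximal rectangles. There is such a
cell if the top-right corner was removed, and there is none if the
top-left corner was removed.

\medskip\noindent\textbf{Case 2:} $(\mathrm{Ne},\mathrm{Se})$ or
$(\mathrm{nE},\mathrm{sE})$. By reflection it suffices to treat the
first pair. Place a row of three cells on top of two rows of length
four. Consider the fillings with five $1$-cells that have an Se-chain of
length $4$ and no Ne-chain of length $3$. The two long rows must be
$1100$ above $0011$, and the fifth $1$ lies in the top row. If the top
row is left-aligned, this $1$ can be in column $1$ or $2$. If the top
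row is right-aligned, it can be in any of the three cells. The counts
are $2$ and $3$.

\medskip\noindent\textbf{Case 3:} $(\mathrm{ne},\mathrm{se})$. Remove a
corner from the $4\times4$ square, and consider the fillings with seven
$1$-cells, $\nE=1$ and $\sE\le2$. We encode a path of cells by its steps
$d$ (down) and $r$ (right). A path in a rectangle has no se-chain of
length $3$ exactly when its word does not contain two disjoint factors
from $\{dr,rd\}$. Call such a word \emph{flat}.

If the top-right corner is removed, the $1$-cells form a path from
$(1,1)$ to $(4,4)$. The part of its word after the first $d$ and the
part before the last $r$ must both be flat. This leaves six words:
\[
dddrrr,\quad drrrdd,\quad rdrrdd,\quad rrdrdd,\quad rrddrd,\quad rrdddr.
\]

Suppose that the bottom-right corner is removed. The $1$-cells in the
top-left $3\times3$ square form a nonempty SE-chain, ending at $(i,j)$,
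say. This chain has at most $i+j-1$ cells. The last column has at most
$4-i$ $1$-cells, and the last row has at most $4-j$. The three bounds
add up to seven, so all are attained. Thus the chain is a path $u$ from
$(1,1)$ to $(i,j)$, and the words $urd^{3-i}$ and $udr^{3-j}$ must both
be flat. This holds exactly when $u$ is empty or is one of $r$, $rr$,
$d$, $dd$. The counts are $6$ and $5$.
\end{proof}

\end{document}
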